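\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RF}{\textnormal{\textsc{RF}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bon}{\mathrm{bon}}
\newcommand{\pay}{\mathrm{pay}}

\title{Randomized Online Proportionality:\\Two Goods Suffice and One Does Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive one at a time and must be assigned irrevocably
to \(n\) agents with nonnegative additive valuations. The algorithm knows
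only \(n\), and the input is fixed by a non-adaptive adversary. We show
that the least \(k\) for which exact proportionality up to \(k\) goods
(PROP\(k\)) can be achieved with high probability is two.
For all sufficiently large \(n\), we construct a randomized online
algorithm that is exactly ex-ante envy-free and, on every input of any
length, returns a PROP2 allocation with probability at least
\(1-\exp(-n^{1/10})\). In fact, each agent needs only a \(\frac13+o(1)\)
fraction of the second good. This also raises the best known
high-probability and expected realized PROP1 factor from
\(\frac{3-\sqrt5}{2}-o(1)\) to \(\frac34-o(1)\).
In contrast, for every \(n\ge23\), every randomized online algorithm
violates PROP1 on some input with probability at least an absolute
constant. The positive result rests on a rounding lemma that preserves
domination in convex order. We make no claim of computational efficiency.
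\end{abstract}

\section{Introduction}

Proportionality asks that each of \(n\) agents receive at least a
\(1/n\) fraction of her value for all resources. Indivisible goods can
make this impossible, so one allows each agent to count up to \(k\) goods
outside her bundle. The resulting notion is PROP\(k\). Offline, one good
always suffices \cite{CFS}. In \emph{online fair division} \cite{AAGW},
each good must be assigned before the next one is seen, and it is natural
to ask how many additional goods this lack of foresight costs.

For deterministic algorithms, no fixed number is enough: no positive
approximation to PROP\(k\) is possible for any fixed \(k\) \cite{NT}.
The same holds for randomized algorithms that must be fair in every
outcome \cite{CL}. Recent work therefore fixes the input in advance and
asks for an allocation that is fair with probability at least
\(1-\delta\).

These results give approximations to the proportional share.
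Independent uniform allocation achieves
\(\Theta(1/\log(n/\delta))\)-PROP1 \cite{Choo}.
Cohen, Teh, and Wooldridge \cite{CTW} obtain
\(\Omega(1/\log\log(n/\delta))\)-PROP1, and
\((1-\eps)\)-PROP\(k\) for \(k=O_\eps(\log\log(n/\delta))\).
Chen and Long \cite{CL} obtain the PROP1 factor
\(\frac{3-\sqrt5}{2}-o(1)\approx0.382\) for polynomially small
\(\delta\), together with exact ex-ante envy-freeness, and ask whether a
larger constant is possible.

Behind that question lies a more basic one. Can an online algorithm give
all agents their \emph{full} shares up to a fixed number of goods, with
failure probability tending to zero as \(n\) grows, uniformly over all
inputs? If so, what is the least such number? We show that it is two.

\subsection{Our Contributions}

\paragraph{Exact PROP2.}
We introduce the \emph{Reserve Filter} algorithm (\RF). It assigns each
good to each agent with probability exactly \(1/n\), so it is ex-ante
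envy-free and proportional (Proposition~\ref{prop:marginals}).
Let \(U_i\) be agent \(i\)'s utility, \(V_i\) her value for all goods,
and \(b_i\ge b_i'\) her values for her two best outside goods.
Theorem~\ref{thm:main} shows that, for all sufficiently large \(n\) and
every fixed input,
\[
 \Prb\left(U_i+b_i+\Bigl(\frac13+o(1)\Bigr)b_i'\ge\frac{V_i}{n}
 \ \text{ for all }i\right)\ge1-\exp(-n^{1/10}).
\]
No term depends on the number of goods or on the range of their values.
On this event the allocation is exactly PROP2, and it is also
\((\frac34-o(1))\)-PROP1 (Corollary~\ref{cor:prop}). The PROP2 guarantee
extends to monotone submodular valuations (Corollary~\ref{cor:submod}).

The main tool is Lemma~\ref{lem:step}. It rounds one more good while
keeping the vector of accumulated errors dominated, in convex order, by
a fixed distribution. The comparison is exact at every step, so nothing
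is lost as the horizon grows. The lemma obtains its allocation
probabilities by a minimax argument, and we prove no running-time bound.
The required value of \(n\) is very large, and we have not tried to
reduce it.

\paragraph{Impossibility of exact PROP1.}
For every \(n\ge23\) and every randomized online algorithm, some input
with at most \(19n\) goods makes the algorithm violate PROP1 with
probability at least \(1/3070\) (Theorem~\ref{thm:lower}). This bound does
not decay with \(n\), and it assumes neither ex-ante fairness nor
limited computation. Hence two goods is optimal.

\paragraph{Paper organization.}
Section~\ref{sec:model} gives the model and two probabilistic tools.
Section~\ref{sec:upper} describes and analyzes \RF.
Section~\ref{sec:lower} proves the impossibility result.

\subsection{Related Work}

\paragraph{Online fair division.}
The model goes back to Aleksandrov et al.~\cite{AAGW}, and Benad\`e et
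al.~\cite{BKPP} study the growth of envy in it. The closest results to
ours are \cite{CL,CTW}. From Chen and Long \cite{CL} we take the idea of
passing goods through a fixed sequence of filters, so that the input of
each filter is fixed once the earlier ones are conditioned on. Their
filters use quotas within value scales, whereas ours also control the
errors that they cause for later agents. Stronger notions are out of
reach: an adversary can limit the success probability of any positive
approximation to \(e^{-\Omega(n)}\) for envy-freeness up to one good, and
to \(5/6\) for the maximin share \cite{CTW}.

\paragraph{Online discrepancy.}
Halpern et al.~\cite{HPVX} connect online envy with multicolor
discrepancy. Alweiss, Liu, and Sawhney \cite{ALS} use domination by a
Gaussian in convex order as an online invariant. Kulkarni, Reis, and
Rothvoss \cite{KRR} combine Banaszczyk's method \cite{Ban} with duality
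to keep all prefix sums subgaussian. Aden-Ali \cite{AA} achieves this
efficiently, and we use his theorem as a subroutine. Ercan \cite{Ercan}
studies vector balancing in convex order against reference
distributions. Lemma~\ref{lem:step} belongs to this line of ideas.
Subgaussian bounds alone lose order \(\sqrt{\log n}\) goods after a union
bound over the agents. Our lemma handles highly biased choices and
permits a reference distribution that is almost entirely supported on
\([-\frac43,\frac43]\) in the relevant coordinates.

\paragraph{Offline guarantees and additional information.}
Offline, ex-ante envy-freeness is compatible with ex-post envy-freeness
up to one good, and hence with PROP1 \cite{AFSV}. Online, PROP1 is
achievable if all total values are known \cite{NPT}, and a constant
approximation is achievable if all maximum values are known
\cite{NT,DS}. We use no such information.

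\section{Model and Fairness Guarantees}\label{sec:model}

\subsection{Model and realized fairness}

The agents are \([n]=\{1,\ldots,n\}\). An input is a finite sequence
\(g_1,\ldots,g_m\) of goods, and agent \(i\) has a nonnegative additive
valuation \(v_i\). When \(g_t\) arrives, all values \(v_i(g_t)\) are
revealed and the good must be assigned permanently to one agent. A
\emph{fully online} algorithm knows only \(n\) beforehand. The input is
independent of the algorithm's random choices, and all probabilities are
over those choices.

For the final allocation \((A_1,\ldots,A_n)\), put \(U_i=v_i(A_i)\) and
\(V_i=\sum_tv_i(g_t)\). Let \(b_i\ge b_i'\) be the two largest values,
with multiplicity, that \(i\) assigns to goods outside \(A_i\). Missing
values are taken to be zero. The allocation is PROP1 if
\(U_i+b_i\ge V_i/n\) for every \(i\), and PROP2 if
\(U_i+b_i+b_i'\ge V_i/n\) for every \(i\).

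Following \cite{CL}, let \(\rho_{\mathrm{PROP1}}\) be the largest
\(\alpha\in[0,1]\) such that \(U_i+b_i\ge\alpha V_i/n\) for all \(i\).
The expected realized guarantee \(R^{\mathcal A}_{\mathrm{PROP1}}(n)\) of
an algorithm \(\mathcal A\) is the infimum of
\(\E[\rho_{\mathrm{PROP1}}]\) over all inputs. The algorithm is ex-ante
envy-free if \(\E[v_i(A_i)]\ge\E[v_i(A_j)]\) for all \(i,j\), and ex-ante
proportional if \(\E[U_i]\ge V_i/n\) for all \(i\).

\subsection{Convex order and online balancing}

Write \(z_+=\max\{z,0\}\). For integrable random vectors, \(X\preceq Y\)
means that \(\E f(X)\le\E f(Y)\) for every convex Lipschitz \(f\). This
implies \(\E X=\E Y\). By monotone convergence, the inequality also holds
for exponentials of linear functions.

Suppose that \(Y\) has independent centered coordinates and that \(T\) is
a diagonal matrix with entries in \([0,1]\). Then
\begin{equation}\label{eq:shrink}
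 X\preceq Y\quad\Longrightarrow\quad TX\preceq TY\preceq Y.
\end{equation}
For the last relation, shrink one coordinate at a time, conditioning on
the others. A centered real variable \(Z\) and \(c\in[0,1]\) satisfy
\(\E f(cZ)\le c\,\E f(Z)+(1-c)f(0)\le\E f(Z)\).

\begin{theorem}[Aden-Ali {\cite[Theorem~1]{AA}}]\label{thm:triplet}
There is an online algorithm, which does not use the horizon, that assigns
random signs to any fixed sequence of vectors in \(\R^d\) of Euclidean
norm at most one, so that every signed prefix sum is a sum of three
possibly dependent standard Gaussian vectors.
\end{theorem}

Multiplying all signs by one independent fair sign preserves this
guarantee. We may therefore assume that every sign is unbiased.

\section{Exact PROP2 Guarantees}\label{sec:upper}

Throughout this section, \(\eps\in(0,1/15]\) is fixed and \(n\) is
sufficiently large in terms of \(\eps\). Asymptotic notation may depend
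on \(\eps\), but never on the input.

\subsection{The Reserve Filter Algorithm}

\paragraph{High-level idea.}
Each good is first divided fractionally and then rounded. It passes
through a sequence of filters, each serving a small group of agents. A
filter keeps the deficits of its own agents below about \(4/3\) goods,
and causes only tiny errors for later agents. It can do so provided that
it forwards most of the goods that it sees.

Some goods must therefore pass every filter. These go to a small random
set of \emph{helpers}, through a cruder rounding procedure. Helpers
receive a bonus in advance that covers their larger errors. An old bonus
becomes inadequate when a helper's values grow, so she is then replaced.
New bonuses are financed by agents whose own values have recently grown,
which makes each agent's payments a geometric sum.

\paragraph{Formal description.}
Let \(r\) be the largest power of two not exceeding \(n^{4/5}\), and put
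\[
 k=\lceil n^{14/15}\rceil,\qquad \theta=n^{-1/15},\qquad
 C=n^{1/16},\qquad \sigma=n^{-1/3}.
\]
At the start, draw a uniformly random permutation of the agents. Each
good \(g_t\) is processed in five steps.

\emph{Step 1: cap the values.}
Let \(w_{it}\) be the minimum of \(v_i(g_t)\) and the second largest of
\(v_i(g_1),\ldots,v_i(g_{t-1})\), the latter being zero if \(t\le2\).
Put \(\mu_{it}=\max_{s\le t}w_{is}\). The \emph{scale} \(S_{it}\) is the
least number \(2^d\ge\mu_{it}\) with \(d\in\mathbb Z\), or zero if
\(\mu_{it}=0\). Agent \(i\) \emph{rises} at time \(t\ge2\) if
\(S_{it}>S_{i,t-1}\). The good is \emph{large} for \(i\) if
\(w_{it}>\theta S_{it}\), and \emph{small} otherwise.

\emph{Step 2: choose the helpers.}
Time is divided into phases, each with \(k\) \emph{payers}. The first
phase starts at time one and has payers \(1,\ldots,k\). In a phase that
starts at \(t_0\), an agent is \emph{marked} at time \(t\) if she has
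risen during \((t_0,t]\). The first time at which at least \(k\) agents
would be marked starts a new phase. The \(k\) such agents of smallest
index are its payers, and all marks are cleared. Phases, marks, and payers
depend only on the input.

The \emph{helpers} at time \(t\) are the first \(r\) unmarked agents in
the permutation. They always lie in its first \(k+r\) positions. Set
\(\beta_{it}=1\) if \(i\) is a helper, \(g_t\) is large for her, and
\[
 \sum_{s<t:\ S_{is}=S_{it}}\frac{w_{is}\beta_{is}}{2n}<CS_{it}.
\]
Otherwise set \(\beta_{it}=0\). We call \(g_t\) a \emph{bonus good} for
\(i\) when \(\beta_{it}=1\). Put \(\xi_{it}=\beta_{it}-\E\beta_{it}\).
The expectation is over the permutation, and it is determined by the
goods seen so far.

\emph{Step 3: divide the good.}
Each agent has a \emph{main account} and two \emph{reserve accounts},
called large and small. She owns the goods placed in any of them. Each
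helper gets share \(1/(2n)\) in her large or small account, according to
whether the good is large or small for her. All other reserve shares are
zero. The main account of agent \(i\) gets share
\begin{equation}\label{eq:share}
 \frac1n-\frac{\ind\{i\text{ is a helper}\}}{2n}
 +\frac1{2n}\Bigl(\xi_{it}-\frac{\ind\{i\text{ is a payer}\}}{k}
 \sum_{j\in[n]}\xi_{jt}\Bigr).
\end{equation}
Denote the share of account \(e\) by \(x_{et}\). The shares sum to one.
Since \(\E\beta_{it}\le(k+r)/n=o(1)\) and \(|\sum_j\xi_{jt}|\le r=o(k)\),
every main share lies in \((0,2/n]\).

For an account \(e\) of agent \(i\), write \(w_{et}=w_{it}\). Its
\emph{bound} \(B_{et}\) is \(\mu_{it}\), \(S_{it}\), or \(\theta S_{it}\)
for a main, large, or small account, respectively. Bounds are
deterministic and nondecreasing in \(t\). For the current good, put
\(\hat w_e=w_{et}/B_{et}\) if \(x_{et}>0\), and \(\hat w_e=0\) otherwise.
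Throughout, \(0/0=0\). Thus \(\hat w_e\in[0,1]\).

\emph{Step 4: apply the filters.}
The main accounts are partitioned once and for all into as few groups
\(N_1,\ldots,N_L\) as possible, each of size at most
\(\eps^2\sigma r/11200\). Hence \(L=\Theta(n^{8/15})\). Let \(E_\kappa\)
consist of the main accounts in groups after \(N_\kappa\) and all reserve
accounts. Let \(R_\kappa\) be the current total share of
\(N_\kappa\cup E_\kappa\), and put \(R_{L+1}=r/(2n)\).

The good visits filters \(\kappa=1,\ldots,L\) until it is accepted. At
filter \(\kappa\), put
\[
 q_j=\frac{x_{jt}}{R_\kappa}\quad(j\in N_\kappa),\qquad
 Q=\sum_{j\in N_\kappa}q_j,\qquad
 \zeta_e=\frac{x_{et}}{R_{\kappa+1}}\quad(e\in E_\kappa).
\]
Every \(q_j\) and \(\zeta_e\) is at most \(4/r\), so
\begin{equation}\label{eq:small}
 Q\le\frac{\eps^2\sigma}{2800},\qquad
 \sum_e\zeta_e=1,\qquad \sum_e\zeta_e^2\le\frac4r.
\end{equation}
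The filter draws an outcome \(J\in N_\kappa\cup\{0\}\). It forwards the
good if \(J=0\), and otherwise places it in account \(J\). It keeps error
records \(Z^\kappa_e\), initially zero, and adds
\begin{equation}\label{eq:records}
 w_{jt}\bigl(q_j-\ind\{J=j\}\bigr)\ \text{ to }Z^\kappa_j\ \ (j\in N_\kappa),
 \qquad
 w_{et}\zeta_e\bigl(\ind\{J\ne0\}-Q\bigr)\ \text{ to }Z^\kappa_e\ \ (e\in E_\kappa).
\end{equation}
Its \emph{state} is \(X=(Z^\kappa_e/B_{et})_{e\in N_\kappa\cup E_\kappa}\).
Let \(d_0=0\). For \(j\in N_\kappa\), let \(d_j\) have entry \(\hat w_j\)
at \(j\), entry \(-\hat w_e\zeta_e\) at each \(e\in E_\kappa\), and zeros
elsewhere. Then \eqref{eq:records} adds \(\sum_jq_jd_j-d_J\) to \(X\).

The state is compared with a reference vector \(Y^\kappa\) with
independent symmetric coordinates. Put
\[
 a=\tfrac43(1+5\eps),\qquad \gamma=\eps/10,\qquad
 V=r\sigma^2=\Theta(n^{2/15}),\qquad \eta=e^{-\gamma^2V/8}.
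\]
Coordinates in \(E_\kappa\) are logistic, with density proportional to
\(\cosh^{-2}(y/(2\sigma))\). Coordinates in \(N_\kappa\) have density
proportional to
\[
 \varrho(y)=\max\bigl\{e^{-(|y|-a)_+/\sigma},\ \eta e^{-\gamma|y|}\bigr\}.
\]
The filter chooses the conditional distribution of \(J\) given \(X\) so
that
\begin{equation}\label{eq:invariant}
 X+\sum_jq_jd_j-d_J\preceq Y^\kappa
 \qquad\text{and}\qquad \Prb(J=j)=q_j\quad(j\in N_\kappa).
\end{equation}
Distributions in \eqref{eq:invariant} are over this filter's own random
choices, with the permutation and the decisions of earlier filters held
fixed. The distribution of \(X\) then has finite support and is determined
by the data that the filter has received.
Proposition~\ref{prop:filter} shows that such a choice always exists.

\emph{Step 5: halve the reserve.}
A good that passes all filters has as candidates the \(r\) reserve
accounts with positive share. For each level \(\nu=\log_2r,\ldots,1\), we
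maintain one copy of the algorithm of Theorem~\ref{thm:triplet}, with one
coordinate per reserve account. When \(2^\nu\) candidates remain, split
them by index into two equal halves. Present to copy \(\nu\) the vector
with entries \(2^{-\nu/2}\hat w_e\) on the first half,
\(-2^{-\nu/2}\hat w_e\) on the second, and zero elsewhere. Its norm is at
most one. Keep the first half if the sign is positive, and the second
otherwise. The last candidate receives the good.

\medskip
The filters and halving levels use independent randomness, and none of
them influences an earlier one. Each therefore faces a fixed input once
the permutation and all earlier stages are conditioned on.

\begin{proposition}[Uniform marginals]\label{prop:marginals}
On every fixed input, \RF{} assigns each good to each agent with
probability \(1/n\). Hence it is ex-ante envy-free and ex-ante
proportional.
\end{proposition}

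\begin{proof}
Condition on the permutation. By \eqref{eq:invariant} and
\(1-Q=R_{\kappa+1}/R_\kappa\), the good reaches filter \(\kappa\) with
probability \(R_\kappa\). It therefore enters main account \(j\) with
probability \(x_{jt}\). The halving signs are unbiased given the earlier
stages, so each candidate reserve account receives it with probability
\(R_{L+1}/r=1/(2n)\). Finally, average over the permutation. Payers are
deterministic and \(\E\xi_{jt}=0\), so by \eqref{eq:share} the three
shares of each agent have expected sum \(1/n\). Thus
\(\E[v_i(A_j)]=V_i/n\) for all \(i,j\).
\end{proof}

\subsection{Rounding in Convex Order}

By duality, it is enough to satisfy the first condition in
\eqref{eq:invariant} for one convex function at a time. For such a
function, we accept at a rate determined by two slopes: the cost \(s\) of
letting an agent's deficit grow, and the cost \(c\) of giving her the
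good. The next lemma shows that this rule has nonpositive average cost
along any line on which the reference density is sufficiently spread out.

Given \(\Lambda\ge1\), call a positive probability density \(\omega\) on
\(\R\) \emph{admissible} if \(\log\omega\) is \(\Lambda\)-Lipschitz and
\(\omega\le\frac{3}{8(1+3\eps)}\) everywhere. Put
\[
 h=\frac{\eps}{200\Lambda},\qquad K=\frac{11}{h},\qquad
 \lambda(s,c)=\begin{cases}\min\{K,\,3s_+/c\},&c>0,\\ K,&c\le0.\end{cases}
\]

\begin{lemma}[One-line inequality]\label{lem:line}
Let \(\omega\) be admissible and let \(F:\R\to\R\) be convex and
Lipschitz. There is a bounded function \(\Psi\) with
\(\int\Psi\omega\le0\) and the following property. If
\(\ell,\tilde\ell\le F\) are affine functions with slopes \(s\) and
\(-c\), and \(\Gamma=F-\ell\) and \(\tilde\Gamma=F-\tilde\ell\), then
\begin{equation}\label{eq:line}
 s+\lambda(s,c)\bigl(c-(1-\eps)\tilde\Gamma(\tau)\bigr)
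 -\frac7h\Gamma(\tau)\le\Psi(\tau)\qquad(\tau\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Let \(G\) be the right derivative of \(F\), which is bounded and
nondecreasing. Define
\[
 P_+=\int G_+\omega,\qquad P_-=\int(-G)_+\omega,\qquad
 P=\max\{P_+,P_-\},\qquad H(\tau)=\int_{-\infty}^\tau G_+\omega.
\]
Put \(\varphi=\frac83(1+\eps)H/P\), which lies in \([0,3]\), and
\(\Delta(\tau)=G(\tau+h)-G(\tau-h)\ge0\). We take
\[
 \Psi=G+3G_+(1-\varphi)+16\Delta.
\]

\emph{The integral of \(\Psi\).}
If \(P=0\), then \(\Psi=0\). Otherwise, \(\int G_+H\omega=P_+^2/2\) gives
\[
 \int\bigl(G+3G_+(1-\varphi)\bigr)\omega
 =4P_+-P_--4(1+\eps)\frac{P_+^2}{P}\le-\frac{\eps P}{1+\eps}.
\]
Indeed, if \(P=P_+\), the middle expression is at most \(-4\eps P\). If
\(P=P_-\), use \(4z-4(1+\eps)z^2\le1/(1+\eps)\) with \(z=P_+/P\).
Since \(\log\omega\) is \(\Lambda\)-Lipschitz,
\[
 \int\Delta\omega
 =\int G(\tau)\bigl(\omega(\tau-h)-\omega(\tau+h)\bigr)\,d\tau
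 \le(e^{\Lambda h}-e^{-\Lambda h})(P_++P_-)\le6\Lambda hP.
\]
Thus \(16\int\Delta\omega\le\eps P/2\), and \(\int\Psi\omega\le0\).

\emph{Bounds on the gaps.}
The inequalities \(\Gamma(\tau\pm h)\ge0\) give
\(G(\tau-h)-\Gamma(\tau)/h\le s\le G(\tau+h)+\Gamma(\tau)/h\). Hence
\begin{equation}\label{eq:slope}
 |s-G(\tau)|\le\Delta(\tau)+\Gamma(\tau)/h.
\end{equation}
The function \(\tilde\Gamma\) is nonnegative and has nondecreasing right
derivative \(G+c\). Integrating from the point where this derivative
becomes positive gives
\begin{equation}\label{eq:gap}
 \tilde\Gamma(\tau)\ge\int_{-\infty}^\tau(G+c)_+ .
\end{equation}
We claim that
\begin{equation}\label{eq:phi}
 (1-\eps)\tilde\Gamma(\tau)\ge c\,\varphi(\tau)\qquad\text{if }c>0.
\end{equation}
If \(G(\tau)\le0\), then \(H(\tau)=0\) and there is nothing to prove.
Otherwise write \(H=H(\tau)\). Let \(u_0\) be the \(\omega\)-measure of
\(\{G\le0\}\), and \(u\) that of \(\{G>0\}\cap(-\infty,\tau]\). By
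monotonicity, the average of \(G\) on the latter set is at most its
average on \(\{G>0\}\). Thus \(u\ge(1-u_0)H/P_+\ge(1-u_0)H/P\). Since
\(0\le H/P\le1\) and \(P_-\le P\),
\[
 \int_{-\infty}^\tau(G+c)_+\omega
 \ge H+cu+(cu_0-P_-)_+
 \ge H+cu+\frac HP(cu_0-P_-)\ge\frac{cH}{P}.
\]
Now \eqref{eq:phi} follows from \eqref{eq:gap}, the upper bound on
\(\omega\), and \((1-\eps)(1+3\eps)\ge1+\eps\).

\emph{The pointwise inequality.}
Let \(A=s+\lambda(s,c)(c-(1-\eps)\tilde\Gamma(\tau))\), and evaluate all
functions at \(\tau\) unless stated otherwise. If \(\lambda(s,c)<K\), then
\(c>0\) and \(\lambda(s,c)=3s_+/c\). By \eqref{eq:phi},
\[
 A\le s+3s_+(1-\varphi)\le G+3G_+(1-\varphi)+7|s-G|.
\]
If \(\lambda(s,c)=K\), then \(Kc_+\le3s_+\). Also, \eqref{eq:gap} gives
\(\tilde\Gamma\ge h\bigl(G_+(\tau-h)+\min\{c,0\}\bigr)\). Using \(h\le1\),
\((1-\eps)Kh\ge9\), and \(\varphi\le3\), we obtain
\[
 A\le s+3s_+-9G_+(\tau-h)\le G+3G_+(1-\varphi)+4|s-G|+9\Delta.
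\]
In both cases, \eqref{eq:slope} yields \eqref{eq:line}.
\end{proof}

The function \(\Psi\) does not depend on the two affine minorants. This
allows us to choose different minorants at each possible state.

\begin{lemma}[Convex-order rounding]\label{lem:step}
Let \(Y\) be an integrable random vector with a positive density. Let
\(N\) be a finite set with \(0\notin N\), and let \(d_j\), \(j\in N\), be
vectors. Suppose that, for each \(d_j\ne0\), the conditional density of
\(Y\) on every line \(\tau\mapsto y+\tau d_j\) is admissible as a density
in \(\tau\). Let \(q_j\ge0\) satisfy
\(Q=\sum_{j\in N}q_j\le\eps^2/(1400\Lambda)\), and put \(d_0=0\).
For every finitely supported \(X\preceq Y\), there is a conditional
distribution of \(J\in N\cup\{0\}\) given \(X\) such that
\[
 X+\sum_{j\in N}q_jd_j-d_J\preceq Y.
\]
\end{lemma}

\begin{proof}
Write \(u_j=\sum_{i\in N}q_id_i-d_j\) for \(j\in N\cup\{0\}\). The
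assumption on \(Q\) gives \(7Q/h\le\eps\) and \(KQ\le1\).

\emph{One test function.}
Fix a convex Lipschitz \(f\) and a point \(x\) in the support of \(X\).
For each \(j\in N\cup\{0\}\), choose an affine \(\ell_j\le f\) that agrees
with \(f\) at \(x+u_j\). Put \(c_j=-\langle\nabla\ell_j,d_j\rangle\). For
\(p\in\prod_{j\in N}[0,Kq_j]\), define
\[
 p_0=1-\sum_{j\in N}p_j\ge0,\qquad
 \ell=\sum_{j\in N\cup\{0\}}p_j\ell_j\le f,\qquad
 s_j=\langle\nabla\ell,d_j\rangle.
\]
The \(c_j\) do not depend on \(p\), so
\(p\mapsto(q_j\lambda(s_j,c_j))_{j\in N}\) is a continuous map from this
box to itself. By Brouwer's theorem, it has a fixed point \(p\). Use this
\(p\) as the distribution of \(J\) when \(X=x\).

Consider the affine function
\[
 \psi_x(y)=\sum_{j\in N\cup\{0\}}p_j\ell_j(y+u_j)
 =\ell(y)+\sum_{j\in N}(q_js_j+p_jc_j).
\]
It satisfies \(\psi_x(x)=\E[f(X+u_J)\mid X=x]\). Put \(\Gamma=f-\ell\) and
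\(\Gamma_j=f-\ell_j\). These functions are nonnegative and
\(\Gamma\ge\sum_{j\in N}p_j\Gamma_j\). Therefore
\(\Gamma\ge(1-\eps)\sum_{j\in N}p_j\Gamma_j+(7Q/h)\Gamma\), and
\[
 \psi_x(y)-f(y)\le\sum_{j\in N}q_j
 \Bigl[s_j+\lambda(s_j,c_j)\bigl(c_j-(1-\eps)\Gamma_j(y)\bigr)
 -\frac7h\Gamma(y)\Bigr].
\]
Let \(\Psi_j(y)\) be the maximum of the \(j\)-th bracket over the finitely
many points \(x\). It is Lipschitz, so \(\Psi_j(Y)\) is integrable. If
\(d_j=0\), then \(s_j=c_j=0\) and \(\Psi_j\le0\). Otherwise, apply
Lemma~\ref{lem:line} to the restriction of \(f\) to each line in direction
\(d_j\). The conditional mean of \(\Psi_j(Y)\) on each such line is
nonpositive. In both cases \(\E\Psi_j(Y)\le0\).

The function \(\psi=\max_x\psi_x\) is convex and Lipschitz, and
\(\psi\le f+\sum_jq_j\Psi_j\). Since \(X\preceq Y\),
\[
 \E f(X+u_J)\le\E\psi(X)\le\E\psi(Y)\le\E f(Y).
\]

\emph{All test functions.}
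The conditional distributions of \(J\) given \(X\) form a finite product
of simplices. The quantity \(\E f(X+u_J)-\E f(Y)\) is affine on this set
and linear in \(f\). Given finitely many test functions, the first part
applies to each of their convex combinations. The minimax theorem then
gives one conditional distribution that works for all of them. By
compactness, one works for every convex Lipschitz function.
\end{proof}

It remains to check the hypothesis for our reference vectors. Along a
typical line, the logistic coordinates hardly change the density, and the
flat part of \(\varrho\) supplies the required spread. The rare wide tail
of \(\varrho\) handles all other lines.

\begin{proposition}[The filters exist]\label{prop:filter}
Every filter can satisfy \eqref{eq:invariant} at every visit.
Consequently, given the permutation and the earlier filters, the state of
filter \(\kappa\) satisfies \(X\preceq Y^\kappa\) at every time.
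\end{proposition}

\begin{proof}
Take \(\Lambda=2/\sigma\). Fix \(d_j\ne0\) and a point \(y\). The density
of \(Y^\kappa\) on the line \(y+\tau d_j\) is proportional to
\(\varrho(y_j+\tau\hat w_j)e^{\chi(\tau)}\), where \(\chi\) collects the
logistic coordinates and \(\chi(0)=0\). The first two derivatives of the
logistic log-density are bounded in absolute value by \(1/\sigma\) and
\(1/(2\sigma^2)\). By \eqref{eq:small}, \(|\chi'|\le1/\sigma\) and
\(|\chi''|\le2/V\). Since \(\log\varrho\) is \((1/\sigma)\)-Lipschitz, the
log-density on the line is \(\Lambda\)-Lipschitz.

The point \(y\) is arbitrary, so admissibility follows if
\begin{equation}\label{eq:spread}
 \int\frac{\varrho(y_j+\tau\hat w_j)}{\varrho(y_j)}\,e^{\chi(\tau)}\,d\tau
 \ge\frac83(1+3\eps).
\end{equation}
We use \(\chi(\tau)\ge\chi'(0)\tau-\tau^2/V\) and distinguish two cases.

Suppose that \(|\chi'(0)|\le2\gamma\). The function \(\varrho\) is even,
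constant on \([-a,a]\), and nonincreasing on \([0,\infty)\). Because
\(\hat w_j\le1\), the ratio in \eqref{eq:spread} is at least one on some
interval of length \(2a\le4\) containing zero. The integral is therefore
at least
\[
 2a\,e^{-8\gamma-16/V}\ge\tfrac83(1+5\eps)(1-\eps)\ge\tfrac83(1+3\eps).
\]

Suppose instead that \(|\chi'(0)|>2\gamma\). We have
\(\eta e^{-\gamma|z|}\le\varrho(z)\le e^{\gamma a-\gamma|z|}\) for all
\(z\), so the ratio is at least \(\eta e^{-\gamma a-\gamma|\tau|}\). Take
\(\tau\) with the sign of \(\chi'(0)\) and with
\(\gamma V/4\le|\tau|\le3\gamma V/4\). There the integrand is at least
\[
 \eta\,e^{-\gamma a+\gamma|\tau|-\tau^2/V}
 \ge e^{-\gamma a+\gamma^2V/16}\ge1.
\]
This interval has length \(\gamma V/2\ge4\), which proves
\eqref{eq:spread}.

Now use induction on time. Initially \(X=0\preceq Y^\kappa\) by Jensen's
inequality. When the bounds \(B_{et}\) increase, \eqref{eq:shrink}
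preserves the relation. At a visit, \eqref{eq:small} and
Lemma~\ref{lem:step} give the first condition in \eqref{eq:invariant}.

The old and new states are both centered, so \(\E d_J=\sum_jq_jd_j\).
The distinct vectors among \(d_0\) and the \(d_j\) are affinely
independent: each \(d_j\) with \(\hat w_j>0\) has a nonzero coordinate of
its own, and all \(d_j\) with \(j\in N_\kappa\) and \(\hat w_j=0\)
coincide. Hence each distinct vector occurs with probability equal to the
sum of the corresponding \(q_j\), where \(q_0=1-Q\). Redistribute outcomes
with equal vectors in proportion to their \(q_j\). This leaves the new
state unchanged and gives the second condition.
\end{proof}

\subsection{The Main PROP2 Guarantee}

We first reduce the fairness guarantee to an additive bound for the capped
values. We then bound the rounding errors and the cost of the bonuses.
Write \(W_i=\sum_tw_{it}\) and \(w_i(A_i)=\sum_{t:\,g_t\in A_i}w_{it}\).

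\begin{lemma}[Deterministic certificate]\label{lem:certificate}
Let \(c\in[0,1]\). If \(w_i(A_i)\ge W_i/n-(1+c-2/n)\mu_{im}\), then
\(U_i+b_i+cb_i'\ge V_i/n\).
\end{lemma}

\begin{proof}
For a prefix of the input, let \(z_1\ge z_2\) be agent \(i\)'s two largest
values. We claim that, for every prefix,
\[
 U_i+b_i\ge w_i(A_i)+z_1,\qquad U_i+b_i+b_i'\ge w_i(A_i)+z_1+z_2.
\]
Both hold for the empty prefix. A new good of value \(v\) increases the
sum of the \(j\) largest values by \((v-z_j)_+\), for \(j=1,2\). If \(i\)
receives it, the left side of the \(j\)-th inequality increases by \(v\),
and the right side by \(\min\{v,z_2\}+(v-z_j)_+\le v\). Otherwise the left
side increases by at least \((v-z_j)_+\), because the \(j\)-th largest
outside value is at most \(z_j\). This proves the claim.

The identity \(v=\min\{v,z_2\}+(v-z_2)_+\) also gives
\(V_i=W_i+z_1+z_2\) at the end of the input, where \(\mu_{im}\le z_2\).
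Combining the two inequalities with weights \(1-c\) and \(c\) yields
\[
 U_i+b_i+cb_i'-\frac{V_i}{n}
 \ge z_1+cz_2-\frac{z_1+z_2}{n}-\Bigl(1+c-\frac2n\Bigr)z_2
 =\Bigl(1-\frac1n\Bigr)(z_1-z_2)\ge0.\qedhere
\]
\end{proof}

The \emph{deficit} of account \(e\) at time \(t\) is
\[
 D_{et}=\sum_{s\le t}w_{es}\bigl(x_{es}-\ind\{g_s\text{ is placed in }e\}\bigr).
\]

\begin{lemma}[Rounding errors]\label{lem:errors}
Fix a time \(t\). Every main account \(e\) satisfies
\[
 \Prb\bigl(D_{et}>(a+3\eps)B_{et}\bigr)\le e^{-\Omega(n^{2/15})}.
\]
Every reserve account \(e\) satisfies
\(\E e^{zD_{et}/B_{et}}\le e^{113z^2}\) for \(|z|\le1/(2\sigma)\).
\end{lemma}

\begin{proof}
If \(B_{et}=0\), then \(D_{et}=0\), so assume \(B_{et}>0\).
Follow the fraction of a good that is promised to \(e\) during rounding.
It starts at the share of \(e\) and ends at zero or one. A filter changes
it from \(q_e\) to \(\ind\{J=e\}\) if \(e\in N_\kappa\), and from
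\(\zeta_e(1-Q)\) to \(\zeta_e\ind\{J=0\}\) if \(e\in E_\kappa\). The value
lost in these changes is exactly what \eqref{eq:records} records. Halving
level \(\nu\) changes a candidate's fraction by \(\pm2^{-\nu}\). Thus
\(D_{et}\) is the sum of the records \(Z^\kappa_e\) over filters with
\(e\in N_\kappa\cup E_\kappa\), plus a halving error if \(e\) is a reserve
account.

\emph{Filters with \(e\in E_\kappa\).}
A logistic coordinate has moment generating function
\(\pi\sigma z/\sin(\pi\sigma z)\le e^{2\sigma^2z^2}\) for
\(|z|\le1/(2\sigma)\). Apply Proposition~\ref{prop:filter} conditionally,
from the last such filter to the first, to obtain
\begin{equation}\label{eq:mgf}
 \E\exp\Bigl(z\sum_{\kappa:\,e\in E_\kappa}\frac{Z^\kappa_e}{B_{et}}\Bigr)
 \le e^{2L\sigma^2z^2},\qquad L\sigma^2=\Theta(n^{-2/15}).
\end{equation}

\emph{Main accounts.}
Take \(z=\eps/(4L\sigma^2)\), which lies in the permitted range. By
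Markov's inequality, the sum in \eqref{eq:mgf} exceeds \(\eps\) with
probability \(e^{-\Omega(n^{2/15})}\). For the filter with
\(e\in N_\kappa\), convex order gives
\[
 \Prb\Bigl(\frac{Z^\kappa_e}{B_{et}}>a+2\eps\Bigr)
 \le\frac1\eps\,\E(Y^\kappa_e-a-\eps)_+
 =O(e^{-\eps/\sigma}+\eta)=e^{-\Omega(n^{2/15})}.
\]
This proves the first claim.

\emph{Reserve accounts.}
Let \(T^\nu_s\) be coordinate \(e\) of the signed sum at level \(\nu\)
after \(s\) goods. The halving error is
\[
 -\sum_\nu2^{-\nu/2}\sum_{s\le t}B_{es}(T^\nu_s-T^\nu_{s-1}).
\]
The bounds are deterministic and nondecreasing. Summation by parts writes
this as a fixed linear combination of the \(T^\nu_s\), with total absolute
coefficient at most \(2B_{et}\sum_{\nu\ge1}2^{-\nu/2}\le5B_{et}\).
Condition on the permutation and all filters. Theorem~\ref{thm:triplet},
applied given the earlier levels, and H\"older's inequality give
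\(\E e^{zT^\nu_s}\le e^{9z^2/2}\) for all real \(z\). By convexity of the
exponential, the halving error divided by \(B_{et}\) has conditional
moment generating function at most \(e^{225z^2/2}\). Together with
\eqref{eq:mgf} and \(2L\sigma^2\le1/2\), this proves the second claim.
\end{proof}

Define the total bonus and payment of agent \(i\) by
\[
 \bon_i=\sum_t\frac{w_{it}\beta_{it}}{2n},\qquad
 \pay_i=\sum_{t:\ i\text{ is a payer}}\frac{w_{it}}{2nk}\sum_j\beta_{jt}.
\]
The next lemma shows that bonuses are cheap and that they cover the errors
in the reserve accounts. Its proof takes no union bound over times,
phases, or scales.

\begin{lemma}[Cost and effect of the bonuses]\label{lem:bonus}
Fix an agent \(i\) with \(S=S_{im}>0\). Let \(D^{\mathrm{large}}\) and
\(D^{\mathrm{small}}\) be the final deficits of her reserve accounts. With
probability at least \(1-e^{-\Omega(n^{1/8})}\),
\[
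 \E[\bon_i]+\pay_i+D^{\mathrm{small}}+\bigl(D^{\mathrm{large}}-\bon_i\bigr)
 \le O(n^{-1/240})\,S.
\]
\end{lemma}

\begin{proof}
The positive scales of agent \(i\) are distinct powers of two, so their
sum is at most \(2S\). We bound the four terms in order.

\emph{Expected bonus.}
The bonus collected at scale \(s\) is at most \((C+1)s\). An agent collects
a bonus only if she is in the first \(k+r\) positions of the permutation.
Hence
\[
 \E[\bon_i]\le\frac{k+r}{n}\cdot2(C+1)S=O(n^{-1/240})\,S.
\]

\emph{Payments.}
Let \(t_1<\cdots<t_u\) be the starting times of the phases in which \(i\)
pays. If there are none, then \(\pay_i=0\). Otherwise, in the \(p\)-th of
these phases her capped values are at most \(s_p\), where
\(s_p=S_{i,t_{p+1}}\) for \(p<u\) and \(s_u=S\). She rises during each
interval \((t_p,t_{p+1}]\). Thus \(s_1,\ldots,s_{u-1}\) are distinct
scales, and \(\sum_ps_p\le3S\).

Let \(h_p\) be the number of agents who are helpers at some time in that
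phase. Within a phase, an agent's scale does not change while she is a
helper. Each of her bonus goods is large, so she has at most
\(2nC/\theta+1\) of them in the phase. Therefore
\[
 \pay_i\le\frac{C/\theta+1}{k}\sum_ps_ph_p.
\]
The set of agents marked during the phase is deterministic and has fewer
than \(k\) members. If it meets at most \(r\) of the first \(2r\)
positions, all helpers of the phase lie in those positions. Hence
\[
 \Prb(h_p>2r)\le\binom{2r}{r}\Bigl(\frac kn\Bigr)^r\le\Bigl(\frac{4k}{n}\Bigr)^r,
 \qquad
 \E\sum_ps_p(h_p-2r)_+\le3Sn\Bigl(\frac{4k}{n}\Bigr)^r.
\]
By Markov's inequality, except with probability \(e^{-\Omega(r)}\),
\[
 \pay_i\le\frac{(C/\theta+1)(6r+1)}{k}\,S=O(n^{-1/240})\,S.
\]

\emph{The small account.}
Its final bound is \(\theta S\). Lemma~\ref{lem:errors} with \(z=C/226\)
gives \(D^{\mathrm{small}}\le C\theta S=n^{-1/240}S\), except with
probability \(e^{-\Omega(C^2)}\).

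\emph{The large account.}
Consider the deterministic time interval in which agent \(i\) has scale
\(s>0\). In this interval, let \(F_s\) be the fractional value of her
large account, \(D_s\) the increase in its deficit, and \(\bon_{i,s}\) her
bonus. Received values are nonnegative, so \(D_s\le F_s\). Every good with
a positive share in this account is a bonus good until the bonus reaches
\(Cs\). Thus \(\bon_{i,s}\ge\min\{F_s,Cs\}\), and
\[
 D^{\mathrm{large}}-\bon_i\le\sum_ss\,(D_s/s-C)_+ .
\]
Each \(D_s\) is a difference of two deficits whose bounds are at most
\(s\). Lemma~\ref{lem:errors} and the Cauchy--Schwarz inequality give
\(\E e^{zD_s/s}\le e^{452z^2}\) for \(|z|\le1/(4\sigma)\). Taking
\(z=C/904\) and using \(y_+\le e^{zy}/z\), we get
\(\E(D_s/s-C)_+\le e^{-\Omega(C^2)}\). The last displayed sum therefore
has expectation at most \(2Se^{-\Omega(C^2)}\). By Markov's inequality, it
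is at most \(S/n\) except with probability \(e^{-\Omega(C^2)}\).

Since \(C^2=n^{1/8}\), the four estimates prove the lemma.
\end{proof}

We can now combine the certificate with the two error bounds.

\begin{theorem}[High-probability PROP2 guarantee]\label{thm:main}
For every \(\eps\in(0,1/15]\) there is an \(n_0\) such that the following
holds for all \(n\ge n_0\). The algorithm \RF{} is fully online, ex-ante
envy-free, and ex-ante proportional. On every fixed input,
\[
 \Prb\left(U_i+b_i+\Bigl(\frac13+10\eps\Bigr)b_i'\ge\frac{V_i}{n}
 \ \text{ for all }i\in[n]\right)\ge1-\exp(-n^{1/10}).
\]
In particular, its allocation is PROP2 with at least this probability.
\end{theorem}

\begin{proof}
The algorithm is well defined by Proposition~\ref{prop:filter}, and the
ex-ante guarantees are Proposition~\ref{prop:marginals}. We verify the
hypothesis of Lemma~\ref{lem:certificate} with \(c=\frac13+10\eps\le1\).

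Fix an agent \(i\). The hypothesis is immediate if \(\mu_{im}=0\), so
assume otherwise. By \eqref{eq:share}, the total fractional capped value
of her three accounts is at least
\[
 \frac{W_i}{n}+\bon_i-\E[\bon_i]-\pay_i.
\]
Subtracting the three final deficits from that total gives \(w_i(A_i)\).
Apply Lemma~\ref{lem:errors} to her main account and
Lemma~\ref{lem:bonus} to the remaining terms. Since
\(S_{im}\le2\mu_{im}\), except with probability
\(e^{-\Omega(n^{1/8})}\),
\[
 w_i(A_i)\ge\frac{W_i}{n}-\bigl(a+3\eps+O(n^{-1/240})\bigr)\mu_{im}.
\]
Here \(a+3\eps=\frac43+\frac{29}{3}\eps\), so the coefficient of
\(\mu_{im}\) is at most \(1+c-2/n\) for large \(n\). A union bound over the
agents gives failure probability at most
\(ne^{-\Omega(n^{1/8})}\le\exp(-n^{1/10})\).
\end{proof}

The threshold \(n_0\) depends only on \(\eps\). We may therefore let
\(\eps=\eps_n\) tend to zero sufficiently slowly, and we do so in the
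following two corollaries.

\begin{corollary}[Realized PROP1 guarantees]\label{cor:prop}
On every fixed input, \RF{} satisfies
\(\rho_{\mathrm{PROP1}}\ge\frac34-o(1)\) with probability at least
\(1-\exp(-n^{1/10})\). Consequently,
\(R^{\RF}_{\mathrm{PROP1}}(n)\ge\frac34-o(1)\).
\end{corollary}

\begin{proof}
Since \(b_i'\le U_i+b_i\), the event in Theorem~\ref{thm:main} implies
\(V_i/n\le(\frac43+10\eps_n)(U_i+b_i)\) for every \(i\). The bound on the
expectation follows because \(\rho_{\mathrm{PROP1}}\ge0\).
\end{proof}

\begin{corollary}[Submodular valuations]\label{cor:submod}
Suppose that each \(v_i\) is monotone and submodular, with
\(v_i(\emptyset)=0\), and that the values \(v_i(\{g_1,\ldots,g_t\})\) are
revealed at time \(t\). For all sufficiently large \(n\), there is a fully
online algorithm with the following guarantee on every fixed input. With
probability at least \(1-\exp(-n^{1/10})\), every agent \(i\) has a set
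\(T_i\) of at most two goods such that
\(v_i(A_i\cup T_i)\ge v_i(\{g_1,\ldots,g_m\})/n\).
\end{corollary}

\begin{proof}
Run \RF{} on the additive values
\(\tilde v_i(g_t)=v_i(\{g_1,\ldots,g_t\})-v_i(\{g_1,\ldots,g_{t-1}\})\).
They are nonnegative and sum to \(v_i(\{g_1,\ldots,g_m\})\).
Submodularity gives \(v_i(T)\ge\tilde v_i(T)\) for every set \(T\), so
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Limitations for Exact PROP1}\label{sec:lower}

We now show that the second outside good cannot be dropped. A finite
adaptive construction, such as that of Neoh and Teh \cite{NT}, gives a
positive failure probability for each fixed \(n\). That probability may
vanish as \(n\) grows, and by Theorem~\ref{thm:main} it does vanish for
PROP2. For PROP1, we construct a family of inputs whose size is
independent of \(n\), and then average as in Yao's principle \cite{Yao}.

All agents but one value every good equally. They can then spare only
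about one good in total, however large \(n\) is. We force the remaining
agent to take more than that.

\begin{theorem}[PROP1 failure probability]\label{thm:lower}
For every \(n\ge23\) and every randomized fully online algorithm, there is
a fixed input with at most \(19n\) goods on which the allocation violates
PROP1 with probability at least \(1/3070\).
\end{theorem}

\begin{proof}
Agents \(2,\ldots,n\) value every good at one, so we specify only the
values of agent~1. Put \(d=\lceil n/5\rceil\) and \(z_j=(40n^2)^j\). For
\(j=1,\ldots,10\), block \(j\) has one of two forms.
\begin{itemize}
\item A \emph{short} block consists of \(n-d\) goods of value \(z_j\).
\item A \emph{long} block has three parts: \(n-d\) goods of value \(z_j\),
then \(2d+1\) goods of value \(z_j/2\), and then \(\lceil n/2\rceil\)
goods of value \(z_j\).
\end{itemize}
A short block has at most \(4n/5\) goods. A long block has at most
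\(1.7n+2.3\le9n/5\) goods. The goods before block \(j\) are together worth
at most \(18nz_{j-1}<z_j/(2n)\) to agent~1.

The family \(\mathcal I\) contains two kinds of inputs. An input of the
first kind consists of at most nine blocks, followed by a long block that
ends after its second or third part. An input of the second kind consists
of ten blocks, followed by the fewest goods of value one needed to make
its length congruent to \(1\) modulo \(n\). Every input has at most
\(19n\) goods, and
\[
 |\mathcal I|\le2(2^{10}-1)+2^{10}=3070.
\]

Suppose that a deterministic online rule is PROP1 on every input in
\(\mathcal I\). We choose ten blocks in turn so that, from a block of
length \(\ell\), agent~1 receives at least \(\ell/n+1/5\) goods. To choose
block \(j\), present its first \(n-d\) goods, which are the same in both
forms.

\emph{Agent 1 receives one of these goods.}
Make the block short. Then she receives at least \(1\ge\ell/n+1/5\) goods.

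\emph{Agent 1 receives none of them.}
Make the block long. After its second part, her proportional share is at
least \(z_j+z_j/(2n)\). If she still held no good of this block, then
\(U_1+b_1<z_j/(2n)+z_j\). This prefix belongs to \(\mathcal I\), so she
must have received a good from the second part.

After the third part, her share is at least \(3z_j/2+z_j/(2n)\). If that
good were her only one from the block, then
\(U_1+b_1<z_j/(2n)+z_j/2+z_j\). This prefix also belongs to
\(\mathcal I\). Hence she receives at least \(2\ge\ell/n+1/5\) goods from
the block.

Let \(t\) be the total length of the ten blocks. Agent~1 holds at least
\(t/n+2\) goods. Extend the sequence to the input of the second kind, of
length \(pn+1\). Since \(t>(p-1)n\), she holds at least \(p+2\) goods. The
other agents share at most \(p(n-1)-1\) goods, so one of them, say \(i\),
has at most \(p-1\). Then \(U_i+b_i\le p<(pn+1)/n=V_i/n\), a
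contradiction.

Thus every deterministic rule fails on some input in \(\mathcal I\). Fix
the random tape of a randomized algorithm, apply this conclusion, and
average over tapes. The failure probabilities on the inputs in
\(\mathcal I\) sum to at least one, so one of them is at least \(1/3070\).
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:lower} together give the promised
threshold.

\begin{corollary}[The optimal number of goods]
Let \(k\ge1\) be an integer. There are randomized fully online algorithms
whose worst-case probability of violating PROP\(k\) tends to zero as
\(n\to\infty\) if and only if \(k\ge2\).
\end{corollary}

\section{Conclusion}

With many agents and a non-adaptive adversary, having no information about
the future costs exactly one additional good. Offline allocations can
always be PROP1. Online allocations cannot be PROP1 with high probability,
but they can be PROP2, for any horizon and together with exact ex-ante
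envy-freeness.

Three questions remain. First, our filters use the full distribution of
their states, and we do not know whether the same guarantee is attainable
in polynomial time. Second, we have not determined which fractions of the
second good suffice: every constant above \(1/3\) does, and zero does not.
Finally, Theorem~\ref{thm:lower} bounds the optimal success probability
for exact PROP1 away from one, but leaves open whether it is bounded away
from zero.

\end{document}
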